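\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\EE}{\mathbb E}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Lower bounds with the optimal exponent]{Lower bounds for harmonic functions with the optimal exponent and no loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

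\begin{abstract}
Wang and Zhang proved that a harmonic function of frequency $\Lambda$ on a smooth compact manifold decays at most by a factor $Ce^{-\Lambda K(t)}$ between the boundary and the parallel hypersurface at distance $t$. For small $t$ we replace $K(t)$ by an exponent $\cK(t)\le K(t)$ that cannot be lowered on any surface, nor for a generic metric in higher dimensions. The inequality holds at this exponent itself, with no $\eps$-loss and with a constant independent of $t$. The exponent comes from an extremal Carleman weight, which solves a degenerate elliptic Dirichlet problem and is not smooth in general. We prove that this weight is $C^{1,1}$, and we establish an almost monotonicity of the frequency that uses only two derivatives of the weight.
\end{abstract}
\maketitle

\section{Introduction}

Let $(\Omega,h)$ be a smooth, compact, connected Riemannian manifold of dimension $n+1\ge2$ with smooth boundary $M$. For $f\in H^{1/2}(M)\setminus\{0\}$, let $u=\cH f$ be its harmonic extension and let
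\[\Lambda=\int_\Omega|\nabla u|^2\Big/\int_M|u|^2\]
be its frequency, in the sense of Almgren \cite{A} and Garofalo-Lin \cite{GL}. Let $\Sigma_t$ be the set of points at distance $t$ from $M$. We study the inequality
\begin{equation}\label{main}
\|\cH f\|_{L^2(\Sigma_t)}\ge Ce^{-a\Lambda}\|f\|_{L^2(M)}\qquad\text{for all }f.
\end{equation}
We call $a$ an \emph{admissible exponent at depth $t$} if \eqref{main} holds for some $C>0$. The main theorem of Wang-Zhang \cite[Theorem 1]{WZ} provides an explicit admissible exponent $K(t)$, which is the best one on balls and on certain warped products. Our aim is to find the best exponent on a general manifold and to prove \eqref{main} at that endpoint.

\subsection{Geometric quantities}
Let $\rho=\dist(\cdot,M)$, $\Omega_t=\{\rho\ge t\}$ and $\cC_t=\{\rho\le t\}$. Let $\delta$ be the injectivity radius of the boundary. For $t<\delta$ we identify $\cC_t$ with $[0,t]\times M$ through Fermi coordinates $(\rho,x)$. The principal curvatures $k_1\le\dots\le k_n$ of $\Sigma_t$ are the tangential eigenvalues of $-\nabla^2\rho$. Put
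\[\Theta(t)=\max_{\Sigma_t}\sum_{j\le n}k_j-\min_{\Sigma_t}\sum_{j<n}k_j,\qquad \kappa(t)=\max_{\Sigma_t}k_n\le\Theta(t),\]
\[K(t)=\int_0^te^{\int_0^s\Theta}ds,\qquad K_1(t)=\int_0^te^{\int_0^s\kappa}ds\le K(t).\]
Here $K$ is the exponent of \cite{WZ}.

Where $\nabla\Psi\neq0$, we write $\nu=\nabla\Psi/|\nabla\Psi|$ and
\begin{equation}\label{L}
\cL\Psi=\nabla^2\Psi(\nu,\nu)+\min_{\xi\perp\nu,\ |\xi|=1}\nabla^2\Psi(\xi,\xi).
\end{equation}
The inequality $\cL\Psi>0$ is H\"ormander's condition for a Carleman weight \cite[Chapter VIII]{Ho}. If $n=1$, then $\cL=\Delta$. By a \emph{weight} on $\cC_t$ we mean a smooth function $\Psi$ with
\[\Psi=0\text{ on }M,\qquad\Psi=t\text{ on }\Sigma_t,\qquad\nabla\Psi\ne0\ \text{ and }\ \cL\Psi\ge0\text{ on }\cC_t.\]
We define
\begin{equation}\label{K}
\cK(t)=\inf\Big\{\frac t{\min_M|\nabla\Psi|}:\ \Psi\text{ is a weight on }\cC_t\Big\}.
\end{equation}
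Weights that depend only on $\rho$ show that $\cK(t)\le K_1(t)\le K(t)$.

\subsection{Lower bounds}
Our main result is that the infimum \eqref{K} is itself admissible.

\begin{theorem}\label{thm1}
There are $t_0\in(0,\delta)$ and $C>0$, depending only on $(\Omega,h)$, such that for $0<t\le t_0$ and all $f\in H^{1/2}(M)\setminus\{0\}$,
\begin{equation}\label{end}
\|\cH f\|_{L^2(\Sigma_t)}\ge Ce^{-\Lambda\cK(t)}\|f\|_{L^2(M)}.
\end{equation}
The upper envelope $\Psi_t$ of all weights on $\cC_t$ belongs to $C^{1,1}(\cC_t)$, has no critical points, and solves $\cL\Psi_t=0$ almost everywhere. Moreover,
\begin{equation}\label{formula}
\cK(t)=\frac t{\min_M|\nabla\Psi_t|}=t+\frac{\kappa(0)}2t^2+O(t^3).
\end{equation}
If $n=1$, these statements hold for every $t<\delta$, with $C$ depending on $t$.
\end{theorem}

In general $\Psi_t$ is not of class $C^3$. Indeed, the equation gives $k_n=\partial_\rho^2\Psi_t/|\nabla\Psi_t|$ on $M$, and $k_n$ fails to be $C^1$ at the umbilics of a triaxial ellipsoid. On the other hand, the usual proofs of loss-free estimates differentiate the weight four times. So \eqref{end} does not follow from them by approximation. The following uniform estimate closes this gap.

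\begin{theorem}\label{thm2}
Let $0<t\le\delta_0<\delta$ and let $\Psi$ be a weight on $\cC_t$. Then \eqref{main} holds with $a=t/\min_M|\nabla\Psi|$. If
\begin{equation}\label{bounds}
\partial_\rho\Psi\ge1/L,\qquad|\nabla\Psi|+|\nabla^2\Psi|\le L,
\end{equation}
then the constant $C$ depends only on $(\Omega,h)$, $\delta_0$ and $L$.
\end{theorem}

In particular, we recover and improve \cite[Theorem 1]{WZ} in its whole range.

\begin{corollary}\label{cor}
For $0<t\le\delta_0<\delta$, the inequality \eqref{main} holds with $a=K_1(t)$ and a constant independent of $t$. It also holds with every $a>\cK(t)$.
\end{corollary}

A Steklov eigenfunction $u_\la$ with eigenvalue $\la$ has frequency $\la$. Hence Theorem \ref{thm1} also gives
\[\|u_\la\|_{L^2(\Sigma_t)}\ge Ce^{-\la\cK(t)}\|u_\la\|_{L^2(M)},\qquad0<t\le t_0.\]

\subsection{Sharpness}
The space of smooth metrics on $\Omega$ is a Baire space in the $C^\infty$ topology.

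\begin{theorem}\label{thm3}
\begin{enumerate}
\item[(a)] If $n=1$, then for every metric and every $t<\delta$, no $a<\cK(t)$ is admissible at depth $t$.
\item[(b)] If $n\ge2$, there is a residual set of metrics $h$ for which the same is true for all $0<t\le t_0(h)$.
\item[(c)] Suppose that $h$ extends real analytically across $M$, as for a smooth bounded domain in $\mathbb R^{n+1}$. If $b<\kappa(0)$, then $t+\frac b2t^2$ is not admissible at depth $t$ for all small $t$.
\end{enumerate}
\end{theorem}

In cases (a) and (b), the admissible exponents therefore form exactly the closed half-line $[\cK(t),\infty)$. Genericity cannot be dropped from (b), by Example \ref{ex3}. The exponent $K$ is already too large at order $t^2$ for a spheroid in $\mathbb R^3$. On a surface with connected boundary it is optimal only if all the parallel curves have constant curvature. See Examples \ref{ex1} and \ref{ex2}.

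\begin{remark}
For $n\ge2$ and $t_0<t<\delta$, we do not know whether $\cK(t)$ itself is admissible, or whether it is generically the best exponent. In that range we prove only Theorem \ref{thm2} and Corollary \ref{cor}.
\end{remark}

We now compare with earlier work. Besides \cite{WZ}, the closest result is due to Galkowski-Toth \cite{GT}. They obtained the exponent $K_1(t)+\eps$ for the Cauchy data of Steklov eigenfunctions on analytic manifolds, using Carleman weights that depend only on $\rho$. Di Cristo-Rondi \cite{DR} used the frequency along parallel hypersurfaces to prove upper bounds. For Steklov eigenfunctions on nonsmooth domains, see Mukherjee \cite{Mu} and Galkowski-Wang \cite{GW}. On surfaces, \eqref{formula} is the exponent suggested by the classical two-constants theorem. Korevaar-Meyers \cite{KM} proved a two-constants theorem for harmonic functions in all dimensions.

Several of our tools have well-known origins. Smoothing a $C^{1,1}$ symbol at the scale $\la^{-1/2}$ is standard in low regularity microlocal analysis, see Tataru \cite{T}. Our second derivative estimate follows the pattern of Caffarelli-Kohn-Nirenberg-Spruck \cite{CKNS}, with a moving direction field in the spirit of Krylov \cite{Kr}. The local solutions in Section 5 go back to H\"ormander \cite[Chapter VI]{Ho} and, with exponentially small errors, to Sj\"ostrand \cite{Sj} and Dencker-Sj\"ostrand-Zworski \cite{DSZ}. The idea of absorbing an error into the leading coefficients comes from Pli\'s \cite{P} and Miller \cite{Mi}.

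\subsection{Organization of the paper}
Section 2 collects elementary properties of $\cL$. Section 3 proves Theorem \ref{thm2} and Corollary \ref{cor}. Section 4 constructs the extremal weight and proves Theorem \ref{thm1}. Section 5 proves Theorem \ref{thm3} and gives the examples.

\subsection{Notations}
We write $A\ls B$ for $A\le CB$, with $C$ independent of the function $u$, the depth $t$, and the parameters $\la,\tau,\ell$. We write $A\approx B$ if also $B\ls A$. For a vector field $X$, $Xv$ is the derivative of $v$ along $X$.

\section{Preliminaries}

If $F'>0$, then
\begin{equation}\label{chain}
\cL(F(\Psi))=F'(\Psi)\cL\Psi+F''(\Psi)|\nabla\Psi|^2,\qquad\text{and}\qquad\cL\rho=-k_n.
\end{equation}
With $X=\nabla\Psi$, define the quadratic form
\begin{equation}\label{Q}
Q_\Psi(\xi,\xi)=\nabla^2\Psi(\xi,\xi)+|X|^{-2}\big(\nabla^2\Psi(X,X)|\xi|^2-2\nabla^2\Psi(X,\xi)\langle X,\xi\rangle\big).
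\end{equation}
If $\xi'$ is the projection of $\xi$ onto $X^\perp$, then $Q_\Psi(\xi,\xi)=\nabla^2\Psi(\xi',\xi')+\nabla^2\Psi(\nu,\nu)|\xi'|^2$. So $\cL\Psi\ge0$ if and only if $Q_\Psi\ge0$.

We shall use the following \emph{comparison principle}. Let $\Psi_1,\Psi_2\in C^2(\cC_t)$ have no critical points, with $\cL\Psi_1>\cL\Psi_2$ in $\cC_t$ and $\Psi_1\le\Psi_2$ on $\partial\cC_t$. Then $\Psi_1\le\Psi_2$. Indeed, at an interior maximum of $\Psi_1-\Psi_2$ the gradients agree and the Hessians are ordered.

Finally, suppose that $f=\sum f_j$, where the $\cH f_j$ are orthogonal on $M$, on $\Sigma_t$, and for the Dirichlet form. If each $f_j$ satisfies \eqref{main} with the same $a$ and $C$, then so does $f$, by Jensen's inequality. The same applies to real and imaginary parts. Hence it makes no difference whether \eqref{main} is required for real or for complex $f$. By density, we may also take $f$ smooth.

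\section{Exponential lower bounds}

Let $\Psi$ be a weight satisfying \eqref{bounds}. Constants in this section depend only on $(\Omega,h)$, $\delta_0$ and $L$.

\subsection{Smoothing the weight}
We mollify $\Psi$ at a scale $\ell$, in the tangential variables only, so that the boundary values do not change. This spoils the inequality $Q\ge0$ by $O(\ell)$, whereas we can afford only $O(\ell^2)$. The key point is that the error is a derivative along $\nabla\Psi$ of a tensor of size $\ell^2$.

\begin{lemma}\label{smooth}
For small $\ell>0$ there are a smooth function $\Phi$ and a smooth symmetric $2$-tensor $E$ on $\cC_t$ with the following properties, where $X=\nabla\Phi$.
\begin{enumerate}
\item[(i)] $\Phi=0$ on $M$, $\Phi=t$ on $\Sigma_t$, $\partial_\rho\Phi\ge1/L$, and $\min_M|X|\ge\min_M|\nabla\Psi|$.
\item[(ii)] In Fermi coordinates, $|\partial_x^\alpha\partial_{\rho,x}^\beta\Phi|\ls\ell^{-|\alpha|}$ for $|\alpha|,|\beta|\le2$.
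\item[(iii)] $|E|\ls\ell^2$, and for every tangent vector $\xi$,
\[Q_\Phi(\xi,\xi)+(\nabla_XE)(\xi,\xi)\ge-C\ell^2|\xi|^2-C|\xi||\langle X,\xi\rangle|.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix vector fields $Z_1,\dots,Z_m$ on $M$ that span every tangent space. For $z$ in the unit ball of $\mathbb R^m$, let $T_z$ be the time-one flow of $\ell\sum z_jZ_j$, acting on the second factor of $\cC_t=[0,t]\times M$. Let $\EE$ be integration in $z$ against a fixed smooth, even, compactly supported probability density. Put
\[\Psi_z=\Psi\circ T_z,\qquad h_z=T_z^*h,\qquad\Phi=\EE\Psi_z.\]
Then (i) is immediate. For $|\beta|\le2$, the function $\partial^\beta\Psi_z$ is a sum of terms $a(\ell z,x)(\partial^{\beta'}\Psi)\circ T_z$ with $a$ smooth and $|\beta'|\le2$. Since $z\mapsto T_zx$ is a submersion, on functions of the form $F\circ T_z$ we have $\partial_{x_i}=\ell^{-1}\sum_jc_{ij}(\ell z,x)\partial_{z_j}$ with smooth $c_{ij}$. Integration by parts in $z$ gives (ii).

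For (iii), let $P=|X|^2$, $\theta=d\Psi_z-d\Phi$ and $k=h_z-h$. Let $\Upsilon$ be the difference of the Levi-Civita connections of $h_z$ and $h$. By \eqref{bounds} and the evenness of the density,
\begin{equation}\label{fluct}
|\theta|+|k|+|\nabla k|+|\Upsilon|\ls\ell,\qquad|\nabla\theta|\ls1,\qquad\EE\theta=0,\qquad|\EE k|+|\EE\Upsilon|\ls\ell^2.
\end{equation}
Let $Q_z$ be the form \eqref{Q} for the function $\Psi_z$ and the metric $h_z$. Then $Q_z=T_z^*Q_\Psi\ge0$. Up to errors $O(\ell^2)$, the $h_z$-gradient of $\Psi_z$ is $X+\theta^\sharp-k(X,\cdot)^\sharp$, and its squared $h_z$-length is $P+2\theta(X)-k(X,X)$.

Let $\xi\perp X$, so that $d\Psi_z(\xi)=\theta(\xi)$. Put $\omega=\nabla^2\Psi_z(X,\cdot)$, the Hessian being taken for $h$. Expanding \eqref{Q}, we get
\[Q_z(\xi,\xi)=\nabla^2\Psi_z(\xi,\xi)+P^{-1}\omega(X)|\xi|^2+B_1(\omega,\theta)+B_2(\omega,k)+B_3(\Upsilon)+O(\ell^2|\xi|^2).\]
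Here $B_3$ is linear, with bounded coefficients independent of $z$, and
\begin{align*}
PB_1(\omega,\theta)&=2\big(\langle\omega,\theta\rangle-P^{-1}\omega(X)\theta(X)\big)|\xi|^2-2\omega(\xi)\theta(\xi),\\
PB_2(\omega,k)&=\omega(X)k(\xi,\xi)+\big(P^{-1}\omega(X)k(X,X)-2\langle\omega,k(X,\cdot)\rangle\big)|\xi|^2.
\end{align*}
Now apply $\EE$. The first two terms give $Q_\Phi(\xi,\xi)$. We have $\omega=\nabla^2\Phi(X,\cdot)+\nabla_X\theta$, and the first summand does not depend on $z$. So \eqref{fluct} yields
\[0\le Q_\Phi(\xi,\xi)+\EE\big[B_1(\nabla_X\theta,\theta)+B_2(\nabla_X\theta,k)\big]+O(\ell^2|\xi|^2).\]
Define $E(\xi,\xi)=\EE[\frac12B_1(\theta,\theta)+B_2(\theta,k)]$ for all $\xi$. Then $|E|\ls\ell^2$ and $|\nabla E|\ls\ell$. In $\nabla_XE$, the terms where the derivative falls on $X$ or $k$ are $O(\ell^2)$. Since $B_1$ is symmetric, the remaining terms are exactly the expectation above. This proves (iii) for $\xi\perp X$. The general case follows because $Q_\Phi$ and $\nabla_XE$ are bounded.
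\end{proof}

\subsection{The frequency function}
Let $u=\cH f$ with $f$ real and smooth. Put
\[\Lambda'=\Lambda/\min_M|\nabla\Psi|,\qquad\la=\Lambda'+\la_0,\qquad\ell=\la^{-1/2}.\]
The large constant $\la_0$ is fixed at the end, and the constants until then do not depend on it. Take $\Phi$ from Lemma \ref{smooth}, and write $X=\nabla\Phi$, $P=|X|^2$, $\nu=X/|X|$, $Y=X/P$ and $\Gamma_s=\{\Phi=s\}$. Define
\[H(s)=\int_{\Gamma_s}|X|u^2,\qquad D(s)=-\int_{\Gamma_s}u\,\partial_\nu u=\int_{\{\Phi>s\}\cup\Omega_t}|\nabla u|^2,\qquad N(s)=\frac{D(s)}{H(s)}.\]
Then $N(0)\le\Lambda'$. The divergence theorem gives
\begin{equation}\label{H}
H'=-2D+\int_{\Gamma_s}\frac{\Delta\Phi}{|X|}u^2=\big(-2N+O(1)\big)H.
\end{equation}
Extend $Y$ to $\Omega$ with bounded Lipschitz norm. Since $\dv(2(Yu)\nabla u-|\nabla u|^2Y)=O(|\nabla u|^2)$, we have the Rellich estimate
\begin{equation}\label{rellich}
\int_{\Gamma_s}|X|^{-1}\big(2(\partial_\nu u)^2-|\nabla u|^2\big)=O(D(s)).
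\end{equation}
Hence, by the co-area formula and Cauchy-Schwarz,
\[D'=-\int_{\Gamma_s}|X|^{-1}|\nabla u|^2\le-2D^2/H+CD.\]
Together with \eqref{H}, this gives $N'\le CN$. Therefore
\begin{equation}\label{crude}
N(s)\le e^{Cs}\Lambda'\ls\la,\qquad H(s)\approx H(s')\ \text{ if }|s-s'|\le2/\la.
\end{equation}
We must improve the multiplicative error in \eqref{crude} to an additive one.

Let $\tau\in[\la,2\la]$, and put
\[v=e^{\tau\Phi}u,\qquad I(s)=e^{2\tau s}H(s)=\int_{\Gamma_s}|X|v^2.\]
For a function $F$, let $F^*(y)$ be its root mean square on the ball $B(y,c/\la)$. Here $c$ is so small that $\Phi$ varies by less than $1/(2\la)$ on such a ball.

\begin{lemma}\label{interior}
Let $1/\la\le s\le t-1/\la$. Then $\int_{\Gamma_s}(v^*)^2\ls I(s)$, and on $\Gamma_s$ we have
\[|v|+\la^{-1}|\nabla v|+\la^{-2}|\nabla^2v|\ls v^*,\qquad|\nabla(Xv)|\ls\la(Xv)^*+\la v^*.\]
\end{lemma}

\begin{proof}
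The level sets of $\Phi$ are uniformly Lipschitz graphs. So the first claim follows from Fubini's theorem, the co-area formula and \eqref{crude}. The second is the interior estimate for $u$ at scale $1/\la$.

For the third, fix $y\in\Gamma_s$ and a vector field $X_0$ near $y$, bounded in $C^2$, with $X_0(y)=X(y)$. Let $U=X_0u+\tau P(y)u$. Then
\[Xv-e^{\tau\Phi}U=e^{\tau\Phi}\big((X-X_0)u+\tau(P-P(y))u\big).\]
On $B'=B(y,c/(2\la))$ the right side is $O(v^*(y))$, and its gradient is $O(\la v^*(y))$. On the same ball, $\Delta U=[\Delta,X_0]u=O(\la^2e^{-\tau s}v^*(y))$. The interior gradient estimate for $U$ on $B'$ now gives
\[e^{\tau s}\big(|\nabla U(y)|+\la|U(y)|\big)\ls\la(Xv)^*(y)+\la v^*(y),\]
and the claim follows.
\end{proof}

\begin{lemma}\label{key}
There is a constant $C_*\ge1$ such that for $1/\la\le s_1<s_2\le t-1/\la$,
\begin{equation}\label{keyineq}
(N(s_2)-\tau)I(s_2)\le(N(s_1)-\tau)I(s_1)+C_*\Big(I(s_1)+I(s_2)+\int_{s_1}^{s_2}I\Big).
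\end{equation}
\end{lemma}

\begin{proof}
Let $G=\{s_1<\Phi<s_2\}$ and $\mathcal X=\int_G(Xv)^2$, and let $\mathcal Y$ be the last bracket in \eqref{keyineq}. Call a quantity \emph{negligible} if it is $O(\la\sqrt{\mathcal X\mathcal Y}+\la\mathcal Y)$. By Lemma \ref{interior}, the following are negligible:
\begin{equation}\label{negl}
\la\int_{\partial G}(v^*)^2,\qquad\int_Gv^*\big(\la v^*+\la|Xv|+|\nabla(Xv)|\big).
\end{equation}
For the last term, use $|\nabla(Xv)|\ls\la^2v^*$ where $\Phi$ is within $1/\la$ of $s_1$ or $s_2$. On the rest of $G$, use the last estimate of Lemma \ref{interior}; there the averaging balls lie in $G$.

Since $u$ is harmonic,
\[Sv:=\Delta v+\tau^2Pv=2\tau Xv+\tau(\Delta\Phi)v.\]
Let $q=|\nabla v|^2-\tau^2Pv^2$, $\gamma=\Delta\Phi/P$ and $J=2(Yv)\nabla v-qY$. A direct computation gives
\begin{equation}\label{identity}
\dv J=2(Yv)Sv+2P^{-1}Q_\Phi(\nabla v,\nabla v)-\gamma q.
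\end{equation}
We integrate the three terms over $G$. The first contributes at least $c\la\mathcal X$, up to a negligible quantity.

For the second we use Lemma \ref{smooth}(iii). Its right side contributes a negligible amount, because $\ell^2=1/\la$. It remains to treat $\int_G(\nabla_YE)(\nabla v,\nabla v)$. We have
\[(\nabla_YE)(\nabla v,\nabla v)=\dv\big(E(\nabla v,\nabla v)Y\big)-E(\nabla v,\nabla v)\dv Y-2P^{-1}E(\nabla_X\nabla v,\nabla v).\]
Moreover $\nabla_X\nabla v=\nabla(Xv)+O(|\nabla v|)$ and $|E|\ls1/\la$. So this integral is negligible by \eqref{negl}.

For the third term, write $q=\frac12\Delta F-vSv$ with $F=v^2$. The integral of $\gamma vSv$ is negligible. In a Fermi chart, write $X=X^0\partial_\rho+\sum X^i\partial_{x_i}$, where $X^0\ge1/L$. Eliminating $\partial_\rho$ in favor of $X$ gives
\[\Delta F=\sum b^{ij}\partial_{x_i}\partial_{x_j}F+O\big(|\nabla F|+|\nabla(XF)|\big),\qquad b^{ij}=h^{ij}+X^iX^j/(X^0)^2.\]
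The integral of the error is negligible by \eqref{negl}. In the main term, insert a partition of unity on $M$ and integrate by parts twice in $x$. By Lemma \ref{smooth}(ii), $|\partial_x^\alpha(\gamma b^{ij})|\ls\ell^{-|\alpha|}$ for $|\alpha|\le2$. The result is therefore bounded by a constant times
\[\int_{\partial G}\big(|\nabla F|+\ell^{-1}F\big)+\ell^{-2}\int_GF,\]
which is negligible. Altogether, by Young's inequality,
\begin{equation}\label{divJ}
\int_G\dv J\ge c\la\mathcal X-C\la\sqrt{\mathcal X\mathcal Y}-C\la\mathcal Y\ge-C'\la\mathcal Y.
\end{equation}

Finally, on $\Gamma_s$ we have
\[\langle J,\nu\rangle=e^{2\tau s}\Big[|X|^{-1}\big(2(\partial_\nu u)^2-|\nabla u|^2\big)+2\tau u\,\partial_\nu u+2\tau^2|X|u^2\Big].\]
By \eqref{rellich} and \eqref{crude},
\[\int_{\Gamma_s}\langle J,\nu\rangle=2\tau(\tau-N(s))I(s)+O(\la I(s)).\]
Now \eqref{keyineq} follows from \eqref{divJ} and the divergence theorem.
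\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
If $t\le2/\la$, the theorem follows from \eqref{crude}. Otherwise, we claim that there is a constant $t_1>0$ with the following property. For $\tau\in[\la,2\la]$ and $s_1\in[1/\la,t-1/\la]$,
\begin{equation}\label{step}
N(s_1)\le\tau-3C_*\quad\Longrightarrow\quad N<\tau+3C_*\ \text{ on }[s_1,\min(s_1+t_1,t-1/\la)].
\end{equation}
Suppose not, and let $s_2$ be the first point after $s_1$ with $N(s_2)=\tau+3C_*$. By \eqref{H}, $I'/I\ge-6C_*-C$ on $[s_1,s_2]$. Hence $\int_{s_1}^{s_2}I\le I(s_2)$ if $t_1$ is small. Then \eqref{keyineq} gives $3C_*I(s_2)\le2C_*I(s_2)$, a contradiction.

By \eqref{crude}, $N(1/\la)\le\Lambda'+C\le\la-3C_*$ if $\la_0$ is large. Apply \eqref{step} successively with $\tau=\la+6jC_*$, $j=0,1,2,\dots$. At most $1+\delta_0/t_1$ steps are needed, so $\tau\le2\la$ throughout if $\la_0$ is large. We now fix $\la_0$, and conclude that
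\[N(s)\le\Lambda'+C,\qquad1/\la\le s\le t-1/\la.\]
Integrating \eqref{H}, and using \eqref{crude} on the two end intervals, we get $H(t)\gs e^{-2t\Lambda'}H(0)$. This is \eqref{main} with $a=t/\min_M|\nabla\Psi|$.

For a single weight that need not satisfy \eqref{bounds}, run the same proof with $\Phi=\Psi$ and $E=0$, and let the constants depend on $\Psi$. In this case $\int_G\gamma\Delta F$ is negligible directly by Green's formula. \qed

\subsection{Proof of Corollary \ref{cor}}
Let $\tilde\kappa\ge\kappa$ be smooth and uniformly close to the continuous function $\kappa$ on $[0,\delta_0]$. Put $\tilde K(s)=\int_0^s\exp(\int_0^r\tilde\kappa)\,dr$. By \eqref{chain}, $t\tilde K(\rho)/\tilde K(t)$ is a weight. It satisfies \eqref{bounds} uniformly in $t$ and $\tilde\kappa$, and it gives the exponent $\tilde K(t)$. Letting $\tilde\kappa\to\kappa$ proves the first assertion, as well as $\cK\le K_1$. The second assertion follows from \eqref{K}. \qed

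\section{The extremal weight}

For $0<\eps\le1$, we regularize \eqref{L} by
\[\cL_\eps\Psi=\nabla^2\Psi(\nu,\nu)-\eps\log\int_{\xi\perp\nu,\,|\xi|=1}e^{-\nabla^2\Psi(\xi,\xi)/\eps}\,d\xi+\eps\Delta\Psi,\]
where $d\xi$ is the invariant probability measure. The middle term is concave in the Hessian. It lies between the minimum and the mean of $\nabla^2\Psi(\xi,\xi)$, and it tends to the minimum as $\eps\to0$, uniformly for bounded Hessians. For $0\le\sigma\le1$, consider the problem
\begin{equation}\label{family}
\sigma\cL_\eps\Psi+(1-\sigma)\Delta(\Psi-\rho)=0\ \text{ in }\cC_t,\qquad\Psi=\rho\ \text{ on }\partial\cC_t.
\end{equation}

\begin{lemma}\label{C2}
There are $t_0\in(0,\delta)$ and $L_0\ge\max_{\cC_{t_0}}|\nabla^2\rho|$, independent of $\eps$ and $\sigma$, with the following property. If $t\le t_0$ and $\Psi$ is a smooth solution of \eqref{family} with $|\nabla^2\Psi|\le2L_0$, then $|\nabla^2\Psi|\le L_0$ and $|\nabla\Psi-\nabla\rho|\le1/10$.
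\end{lemma}

\begin{proof}
We use $O_*$ and $C_0$ for bounds that depend on $L_0$, and $O$, $C$, $C_1$ for bounds that do not. We take $t$ small in terms of $L_0$. Let $A=\nabla^2\Psi$. Since $\Psi-\rho$ vanishes at both ends of each normal segment, and its tangential gradient vanishes on $M$, we have $\nabla\Psi=\nabla\rho+O_*(t)$.

\emph{Step 1: differentiating the equation.} Fix an interior point $y_0$. Let $\mu$ be the probability measure on the unit sphere of $\nu(y_0)^\perp$ that is proportional to $e^{-A(\xi,\xi)/\eps}d\xi$. At $y_0$ define
\[a=\sigma\Big(\nu\otimes\nu+\int\xi\otimes\xi\,d\mu+\eps\,\mathrm{Id}\Big)+(1-\sigma)\mathrm{Id}.\]
Then $a\ge\nu\otimes\nu$ and $|a|\le C$. In particular, for small $t$,
\begin{equation}\label{barrier}
a^{ij}\nabla_{ij}(\rho^2)\ge1,\qquad a^{ij}\nabla_{ij}\big(\rho(t-\rho)\big)\le-1.
\end{equation}
Identify nearby tangent spaces with $T_{y_0}\Omega$ by parallel transport along the geodesics from $y_0$, and let $(e_i)$ be an orthonormal basis. Let $R(y)$ be the rotation in the plane of $\nu(y_0)$ and $\nu(y)$ that takes the first vector to the second. It maps the unit sphere of $\nu(y_0)^\perp$ isometrically onto that of $\nu(y)^\perp$. By Jensen's inequality and \eqref{family}, the function
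\[y\mapsto a^{ij}A(y)\big(R(y)e_i,R(y)e_j\big)-(1-\sigma)\Delta\rho(y)\]
has a local minimum at $y_0$. We differentiate it once and twice along the geodesic with unit direction $e$. Here $\dot R=\nabla_eR=O_*(1)$ and $\ddot R=O_*(1+|\nabla_e\nabla_e\nabla\Psi|)$. Thus at $y_0$,
\begin{gather}
a^{ij}\nabla_eA(e_i,e_j)=O_*(1),\label{d1}\\
a^{ij}\nabla_{ee}A(e_i,e_j)+4a^{ij}\nabla_eA(\dot Re_i,e_j)\ge-C_0\big(1+|\nabla_e\nabla_e\nabla\Psi|\big).\label{d2}
\end{gather}
Below, each commutation of covariant derivatives costs $O_*(1)$.

\emph{Step 2: the boundary.} Let $Z$ be one of the fields $Z_j$ from Lemma \ref{smooth}. Then $Z\Psi=0$ on $\partial\cC_t$, and $a^{ij}\nabla_{ij}(Z\Psi)=O_*(1)$ by \eqref{d1}. By \eqref{barrier} and the maximum principle, $|Z\Psi|\le C_0\rho(t-\rho)$. So on $\partial\cC_t$ the mixed entries of $A$ are $O_*(t)$. The tangential block of $A$ is $(\partial_\rho\Psi)\nabla^2\rho=O(1)$. The entry $A(\nu,\nu)$ occurs in \eqref{family} with a coefficient at least $1$, so it is also $O(1)$. Hence $|A|\le C_1$ on $\partial\cC_t$.

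\emph{Step 3: the upper bound.} Let $m$ be the maximum of $A(e,e)+\rho^2/t$ over all unit tangent vectors $e$. Suppose that it is attained at $(y_0,e)$ with $y_0$ interior. With $\dot R=\nabla_eR(y_0)$, choose a vector field $U$ such that at $y_0$,
\[U=e,\qquad\nabla_{e_i}U=\dot Re_i,\qquad\nabla^2U=O_*(1).\]
The function $A(U,U)+(\rho^2/t-m)|U|^2$ has a local maximum at $y_0$. The first order condition gives $(\nabla A)(e,e)=O_*(1)$, and hence $\nabla_e\nabla_e\nabla\Psi=O_*(1)$. The second order condition and \eqref{barrier} give
\[0\ge a^{ij}\nabla_{ij}A(e,e)+4a^{ij}\nabla_{e_j}A(\dot Re_i,e)+1/t-C_0.\]
After commuting derivatives, the first two terms become the left side of \eqref{d2}. So $1/t\le C_0$, which is false for small $t$. Thus $y_0\in\partial\cC_t$, and $A\le(C_1+1)h$ everywhere.

\emph{Step 4: the lower bound.} The middle term of $\cL_\eps$ is at most $\frac1n(\Delta\Psi-A(\nu,\nu))$. So \eqref{family} and Step 3 give
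\[(\sigma/n+\sigma\eps+1-\sigma)\Delta\Psi\ge-C.\]
The coefficient is at least $1/n$. Together with Step 3, this gives $|A|\le C$. We choose $L_0$ larger than this constant and than $\max_{\cC_{\delta/2}}|\nabla^2\rho|$, and then choose $t_0\le\delta/2$.
\end{proof}

\begin{prop}\label{extremal}
For $t\le t_0$ there are $\Psi_t\in C^{1,1}(\cC_t)$ and smooth functions $\Psi_j^\pm$ that equal $\rho$ on $\partial\cC_t$, such that
\[\cL\Psi_j^+>0>\cL\Psi_j^-,\qquad\Psi_j^\pm\to\Psi_t\ \text{ in }C^1(\cC_t).\]
The $\Psi_j^\pm$ satisfy \eqref{bounds} with $L$ independent of $j$ and $t$. Moreover $\cL\Psi_t=0$ almost everywhere.
\end{prop}

\begin{proof}
Fix $\eps$. Consider the set of $\sigma$ for which \eqref{family} has a smooth solution with $|\nabla^2\Psi|\le L_0$. It contains $0$, with $\Psi=\rho$.

The linearized operator is uniformly elliptic and has no zeroth order term. So the set is open, by the implicit function theorem and Lemma \ref{C2}.

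For closedness we use the Evans-Krylov theorem up to the boundary. For a smooth, uniformly elliptic equation that is concave in the Hessian, with smooth boundary and boundary data, a $C^2$ bound implies a $C^{2,\alpha}$ bound \cite{CKNS}, \cite[Section 17.8]{GiT}. This applies because $\nabla\Psi$ stays away from $0$. With the Schauder estimates, it shows that the set is closed.

Hence there is a solution of $\cL_\eps\Psi=0$ with the bounds of Lemma \ref{C2}. Along a sequence $\eps_j\to0$, these solutions $\Psi_j$ converge in $C^1$ to some $\Psi_t\in C^{1,1}$. Also $|\cL\Psi_j|\le\eta_j/10$ for some positive numbers $\eta_j\to0$. By \eqref{chain}, for large $j$ we may take
\[\Psi_j^\pm=\Psi_j\pm\eta_j\Psi_j(\Psi_j-t).\]
As a uniform limit of the $\Psi_j$, the function $\Psi_t$ is a viscosity solution of $\cL\Psi_t=0$. So it solves the equation at each point where it is twice differentiable.
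\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Let $t\le t_0$. Each $\Psi_j^+$ is a weight. By the comparison principle, every weight lies below $\Psi_j^-$, and hence below $\Psi_t$. So $\Psi_t$ is the upper envelope of the weights, and every weight satisfies $|\nabla\Psi|\le|\nabla\Psi_t|$ on $M$. This gives the first equality in \eqref{formula}.

Now apply Theorem \ref{thm2} to $\Psi_j^+$. The constant does not depend on $j$ or $t$, so letting $j\to\infty$ proves \eqref{end}.

For the expansion, note first that $\cK(t)\le K_1(t)=t+\frac12\kappa(0)t^2+O(t^3)$. Let $p\in M$ satisfy $k_n(p)=\kappa(0)$. Choose $b\in C^\infty(M)$ with $b\le k_n$ and $b(p)=\kappa(0)$. For instance, patch the constant $\min_Mk_n$ with $-\nabla^2\rho(e,e)$, where $e$ is a local unit tangent field that is the top principal direction at $p$. Put
\[\psi=\rho-\tfrac12\big(b(x)-C't\big)\rho(t-\rho).\]
Then $\cL\psi=b-C't-k_n|_M+O(t)$, with an error independent of $C'$ as long as $C't\le1$. So $\cL\psi<0$ for $C'$ large and $t$ small. By comparison, $\Psi_t\le\psi$. Hence $|\nabla\Psi_t(p)|\le1-\frac12\kappa(0)t+O(t^2)$, and \eqref{formula} follows.

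Finally, let $n=1$ and $t<\delta$. Each component of $\cC_t$ is conformal to a flat cylinder. So the harmonic function $\Psi_t$ with boundary values $0$ and $t$ has no critical points, and it is a weight. It is the largest weight, by the maximum principle. Theorem \ref{thm2} then gives \eqref{end}. \qed

\section{Sharpness}

\subsection{Local solutions}

\begin{lemma}\label{local}
Let $h$ be real analytic near $y$. Let $\psi$ be smooth near $y$, with $\nabla\psi(y)\ne0$ and $\cL\psi(y)<0$. Then on some ball $B$ centered at $y$ there is a complex analytic function $\varphi$ with
\[\varphi(y)=\psi(y),\qquad\nabla\varphi(y)=|\nabla\psi(y)|(e_0+ie_1),\qquad\re\varphi\ge\psi+c\dist(\cdot,y)^2,\]
where $c>0$, $e_0=\nu(y)$, and $e_1\perp e_0$ is a unit vector. For large $\tau$ there are harmonic functions on $B$ of the form
\[v_i=e^{-\tau\varphi}\big(\alpha z_i+O(1/\tau)\big),\qquad0\le i\le n,\]
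with errors $O(1/\tau)$ in every $C^k(B)$. Here $\alpha$ has no zeros and $z_0=1$. The functions $z_1,\dots,z_n$ vanish at $y$, and their differentials span the annihilator of $\nabla\varphi$ at each point.
\end{lemma}

\begin{proof}
Let $e_1$ attain the minimum in \eqref{L}. Choose $c'>0$ so that $S=\nabla^2\psi(y)+c'h$ satisfies $S(e_0,e_0)+S(e_1,e_1)=0$. This identity is exactly the condition for the existence of a real symmetric $T$ with $Te_1=Se_0$ and $Te_0=-Se_1$. Then $(S+iT)(e_0+ie_1)=0$.

In normal coordinates at $y$, take the quadratic polynomial with value $\psi(y)$, gradient $|\nabla\psi(y)|(e_0+ie_1)$ and Hessian $S+iT$. By Cauchy-Kovalevskaya, the equation $h^{jk}\partial_j\varphi\,\partial_k\varphi=0$ has an analytic solution that has this gradient at $y$ and agrees with the polynomial on $e_0^\perp$. Its Hessian at $y$ annihilates $e_0+ie_1$, so it equals $S+iT$. This gives $\varphi$.

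Choose holomorphic coordinates $(w,z_1,\dots,z_n)$ centered at $y$ in which $2\nabla\varphi=\partial_w$. Choose $\alpha\ne0$ with $\partial_w\alpha+\alpha\Delta\varphi=0$. The equation $\Delta(e^{-\tau\varphi}\alpha b)=0$ becomes $\tau\partial_wb=\mathcal Pb$, where $\mathcal Pb=\alpha^{-1}\Delta(\alpha b)$. Define
\[b_0=z_i,\qquad\partial_wb_k=\mathcal Pb_{k-1},\qquad b_k|_{w=0}=0\quad(k\ge1).\]
We estimate $b_k$ by majorant series, denoted $\ll$. Let $\zeta=w+z_1+\dots+z_n$ and $m_k=k!(r-\zeta)^{-k-1}$. For small $r$, the coefficients of $\mathcal P$ are $\ll C(2r-\zeta)^{-1}$. Moreover,
\[m_k'=m_{k+1},\qquad m_k\ll rm_{k+1},\qquad(2r-\zeta)^{-1}m_k\ll r^{-1}m_k.\]
By induction, $b_k\ll C^{k+1}m_k$. So $|b_k|\le C^{k+1}k!$ on a fixed polydisc, with a new $C$.

The sum $b=\sum_{k\le\tau/(eC)}\tau^{-k}b_k$ therefore equals $z_i+O(1/\tau)$. It solves the equation up to $O(e^{-c''\tau})$ on a smaller polydisc, for some $c''>0$. Choose $B$ so small that $|\varphi-\varphi(y)|<c''/4$ on it, and remove the error by solving a Dirichlet problem on $B$. Relative to $e^{-\tau\varphi}$, the correction is exponentially small in every $C^k$.
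\end{proof}

We record a computation for later use. Suppose that $y=p\in M$, that $\psi=0$ on $M$ near $p$, and that $\partial_\rho\psi(p)>0$. Let $u=\re(\chi\sum c_iv_i)$, where $|c_i|\le1$, $|c_0|\ge1/2$, and $\chi$ is a cutoff equal to $1$ near $p$. On $M$, the density $|e^{-\tau\varphi}|^2$ concentrates at $p$ at the scale $\tau^{-1/2}$. Since $d\varphi|_{TM}\ne0$, integrals of $e^{-2\tau\varphi}$ against smooth amplitudes on $M$ are $O(\tau^{-\infty})$. Since $\partial_\rho\varphi(p)=|\nabla\psi(p)|$ is real, we obtain
\begin{equation}\label{peak}
\|u\|_{L^2(M)}\approx\tau^{-n/4},\qquad-\int_Mu\,\partial_\rho u\Big/\int_Mu^2=\tau\big(|\nabla\psi(p)|+o(1)\big).
\end{equation}

\subsection{Gluing the local solutions}
Let $\mathcal O(a,q,k)$ be the set of metrics for which some nonzero $f\in C^\infty(M)$ satisfies
\[\sup_{\Omega_q}|\cH f|<e^{-k-a\Lambda}\|f\|_{L^2(M)},\]
all quantities being computed for that metric. This set is open. Indeed, for fixed $f$, the objects $\cH f$, $\Lambda$ and $\rho$ depend continuously on the metric.

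\begin{prop}\label{glue}
Let $n\ge2$, $t\le t_0(h)$ and $0<a<\cK(t)$. Then there is a rational $q\in(0,t)$ such that $h$ lies in the closure of $\mathcal O(a,q,k)$ for every $k$.
\end{prop}

\begin{proof}
\emph{Step 1: a global profile.} By Proposition \ref{extremal}, there are $\Psi^-=\Psi_j^-$, a point $p\in M$ and $0<\eta<t/4$ with
\begin{equation}\label{gap}
a|\nabla\Psi^-(p)|<t-3\eta.
\end{equation}
Since $\Omega$ is connected and has a boundary, it carries a smooth function $r$ without critical points. By \eqref{chain}, for large $\beta$ and then small $c>0$, the function $\psi_0=t-ce^{\beta r}$ satisfies $\cL\psi_0<0$ and $t-\eta<\psi_0<t$. Define
\[\psi=\min(\Psi^-,\psi_0)\ \text{ on }\cC_t,\qquad\psi=\psi_0\ \text{ on }\Omega_t.\]
Then $\psi=\Psi^-$ near $M$, and $\psi>t-2\eta$ on $\Omega_q$ for some rational $q<t$. Locally, $\psi$ is the minimum of at most two smooth functions with nonzero gradient and $\cL<0$.

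Embed $\Omega$ in a closed manifold, and extend $\psi$ slightly across $M$. This manifold has an analytic structure, and analytic metrics are dense in the $C^\infty$ topology \cite{Gr}. The properties of $\psi$ just listed and \eqref{gap} persist under small changes of the metric. So it suffices to approximate, by metrics in $\mathcal O(a,q,k)$, every analytic metric $h_0$ close to $h$. From now on we compute with $h_0$.

\emph{Step 2: a finite cover.} For each $y\in\Omega$, apply Lemma \ref{local} to one of the smooth functions that realize $\psi$ at $y$. We obtain $\varphi_y$ with $\varphi_y(y)=\psi(y)$ and $\re\varphi_y\ge\psi+c_y\dist(\cdot,y)^2$. Choose a coordinate ball around $y$, inside the domain of $\varphi_y$, in which $\re\varphi_y$ is affine. Choose a much smaller closed geodesic ball $B_y$ centered at $y$, such that $\re\varphi_y(o_y)>\max_{B_y}\re\varphi_y$ for some point $o_y$ of the coordinate ball.

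Put $\psi_y=\re\varphi_y-\eps_y$, where $\eps_y>0$ is so small that $\psi_y>\psi$ on $\partial B_y$. We also require $\eps_p\le\eta$, and $\eps_y\le\eps_p/2$ for $y\ne p$. Finitely many of the open sets $\operatorname{int}B_y\cap\{\psi_y<\psi\}$ cover $\Omega$. We include $y=p$ among them and index them by $j$. Near $\Omega$, define
\[\psi_*(y)=\min\{\psi_j(y):y\in B_j\}.\]
Then $\psi_*$ is Lipschitz and $\psi-\eta\le\psi_*<\psi$. Moreover, for some $c>0$,
\begin{equation}\label{shell}
\psi_j\ge\psi_*+c\quad\text{near }\partial B_j.
\end{equation}

\emph{Step 3: avoiding critical points.} Let $\varrho=\tau^{-3n-4}$. Let $\chi_j$ be supported in $B_j$, equal to $1$ at distance at least $\varrho$ from $\partial B_j$, with $|\nabla^k\chi_j|\ls\varrho^{-k}$. Using the functions $v_{ji}$ of Lemma \ref{local}, put
\[u_j=e^{\tau\eps_j}\re\sum_{i=0}^nc_{ji}v_{ji},\qquad u=\sum_j\chi_ju_j,\]
where the $c_{ji}$ are independent and uniformly distributed in the unit disc. By \eqref{shell}, we have $|\nabla^ku|\le C_k\tau^ke^{-\tau\psi_*}$.

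Fix a point $y$, and let $j$ realize $\psi_*(y)$. For large $\tau$, $\chi_j=1$ near $y$. For $1\le i\le n$, the function $v_{ji}-(v_{ji}(y)/v_{j0}(y))v_{j0}$ has differential $e^{-\tau\varphi_j}(\alpha\,dz_i+O(1/\tau))$ at $y$. The vectors $\re\nabla\varphi_j$ and $\im\nabla\varphi_j$ are linearly independent. So every real covector is the real part of a covector of comparable size that annihilates $\nabla\varphi_j$. Consequently, under the real linear map $(c_{ji})_i\mapsto e^{\tau\psi_*(y)}du_j(y)$, the image of the unit ball contains a ball of fixed radius. Conditioning on the other coefficients, we get
\[\mathbb P\big(|du(y)|\le2\varsigma e^{-\tau\psi_*(y)}\big)\ls\varsigma^{n+1}.\]
Take $\varsigma=\tau^{-3n-1}$, and let $y$ run over a $\varrho$-net of the part of $\bigcup\partial B_j$ near $\Omega$. The net has $O(\varrho^{-n})$ points, and $\varsigma^{n+1}\varrho^{-n}=1/\tau$. So for large $\tau$ we can fix coefficients for which none of these events occurs, and for which the coefficient of $v_0$ at $p$ has modulus at least $1/2$. Since $\varrho\tau^2=\varsigma/\tau$, the bound on $\nabla^2u$ gives
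\begin{equation}\label{grad}
|du|\ge\varsigma e^{-\tau\psi_*}\quad\text{on }\Omega\cap\bigcup_j\operatorname{supp}d\chi_j.
\end{equation}

\emph{Step 4: changing the metric.} The form $*du_j$ is closed. Apply the Poincar\'e homotopy formula centered at $o_j$. On the segment from $o_j$ to $y\in B_j$ we have $\psi_j\ge\psi_j(y)$. So we obtain a $2$-form $\omega_j$ with
\[du_j=d^*\omega_j,\qquad|\nabla^k\omega_j|\le C_k\tau^{k+1}e^{-\tau\psi_j}\quad\text{on }B_j.\]
Let $W$ be the vector field dual to $d^*(\sum\chi_j\omega_j)-du$. Then $\dv(\nabla u+W)=0$, and $W$ is supported in the set in \eqref{grad}. By \eqref{shell}, $|\nabla^kW|\ls\tau^{C_k}e^{-c\tau}e^{-\tau\psi_*}$. Define the symmetric endomorphism
\[\mathcal A=\frac{W\otimes\nabla u+\nabla u\otimes W}{|\nabla u|^2}-\frac{\langle W,\nabla u\rangle}{|\nabla u|^4}\nabla u\otimes\nabla u,\]
with $\mathcal A=0$ outside the support of $W$. Then $\mathcal A\nabla u=W$. By \eqref{grad}, $\mathcal A$ is smooth and exponentially small in every $C^k$. Since $\dv((\mathrm{Id}+\mathcal A)\nabla u)=0$ and $n\ge2$, the function $u$ is harmonic for
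\[h_\tau=\det(\mathrm{Id}+\mathcal A)^{1/(n-1)}\,h_0\big((\mathrm{Id}+\mathcal A)^{-1}\cdot,\cdot\big).\]
Moreover $h_\tau\to h_0$ in $C^\infty$.

On $M$, the term centered at $p$ has height $\approx e^{\tau\eps_p}$, while all the others are $O(e^{\tau\eps_p/2})$. So \eqref{peak} gives $\|u\|_{L^2(M)}\ge1$ and $\Lambda=\tau(|\nabla\psi(p)|+o(1))$. On the other hand, $|u|\ls e^{-\tau(t-3\eta)}$ on $\Omega_q$. By \eqref{gap}, $h_\tau\in\mathcal O(a,q,k)$ for large $\tau$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
We begin with (b). The boundary of an open set is closed and nowhere dense. So the metrics that lie on none of the boundaries $\partial\mathcal O(a,q,k)$, with $a,q,k$ positive rationals, form a residual set. Let $h$ be such a metric, let $t\le t_0(h)$, and let $0<a<\cK(t)$ be rational. By Proposition \ref{glue}, there is $q<t$ with $h\in\mathcal O(a,q,k)$ for all $k$. Since $\Sigma_t\subset\Omega_q$, the exponent $a$ is not admissible.

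For (c), take $b<b'<\kappa(0)$ and $p\in M$ with $k_n(p)=\kappa(0)$. Let $\psi=\rho+\frac12b'\rho^2$, with $\rho$ the signed distance. Then $\cL\psi(p)=b'-\kappa(0)<0$. Take $v_0$ from Lemma \ref{local} and a cutoff $\chi$ equal to $1$ near $p$. On $\Omega$, the function $\Delta(\chi v_0)$ is $O(e^{-c\tau})$ for some $c>0$. So the harmonic function $u$ with the same boundary values as $\re(\chi v_0)$ differs from it by $O(e^{-c\tau})$ in $C^1$. By \eqref{peak}, $\|u\|_{L^2(M)}\approx\tau^{-n/4}$ and $\Lambda=\tau(1+o(1))$. On $\Sigma_t$,
\[|u|\ls e^{-\tau(t+b't^2/2)}+e^{-c\tau}.\]
Letting $\tau\to\infty$ proves (c) for all small $t$.

For (a), let $p\in M$ minimize $|\nabla\Psi_t|$, and fix a small $\eta>0$. We work on the orientation double cover $\hat\Omega$, a possibly disconnected bordered Riemann surface with deck involution $\iota$. Let $\hat p$ be one lift of $p$. Let $G$ be the Dirichlet Green function, with singularity $-\log\dist$.

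The lift of $\min(\Psi_t,t-\eta)$, extended by $t-\eta$ inside, is the Green potential of a positive measure on the curves $\{\Psi_t=t-\eta\}$. Approximate this measure weakly by $\frac1m\sum\delta_{z_j}$, with the $z_j$ on these curves. The potentials converge in $C^1$ on $\partial\hat\Omega$ and uniformly over $\Omega_t$. Let $\chi\ge0$ be a small smooth function on $\partial\hat\Omega$ that vanishes only at $\hat p$. We can thus arrange that $\psi=\frac1m\sum G(\cdot,z_j)+\cH\chi$ satisfies
\[\psi=\chi\ \text{ on }\partial\hat\Omega,\qquad\psi\ge t-2\eta\ \text{ over }\Omega_t,\qquad\partial_\rho\psi(\hat p)\le|\nabla\Psi_t(p)|+\eta.\]

By the Behnke-Stein theorem, an open Riemann surface carries a holomorphic $1$-form with any prescribed periods \cite[Theorem 28.6]{F}. Apply this, with imaginary periods, on a slight enlargement of $\hat\Omega$. We obtain a finite dimensional space of harmonic functions whose conjugate differentials realize all real periods. Hence, for $\tau\in m\mathbb N$, there is a holomorphic function $F$ with $\log|F|=-\tau\psi+w_\tau$, where $w_\tau$ is harmonic and bounded in $C^1$.

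The function $u=F+F\circ\iota$ descends to a harmonic function on $\Omega$. On the boundary the cross terms are exponentially small, because $\chi+\chi\circ\iota>0$. Moreover, $|F|^2$ concentrates at $\hat p$ there, and
\[\int_{\hat\Omega}|\nabla F|^2=\int_{\partial\hat\Omega}|F|^2\big(\tau\partial_\rho\psi+O(1)\big).\]
So $\|u\|_{L^2(M)}=e^{o(\tau)}$ and $\Lambda=\tau(\partial_\rho\psi(\hat p)+o(1))$, while $|u|\ls e^{-\tau(t-2\eta)}$ on $\Sigma_t$. Every admissible exponent is therefore at least $(t-2\eta)/(|\nabla\Psi_t(p)|+\eta)$. Let $\eta\to0$. \qed

\subsection{Examples}

\begin{example}\label{ex1}
For the solid spheroid in $\mathbb R^3$ with semi-axes $1,1,2$, we have $\kappa(0)=2$ and $\Theta(0)=4-\frac14$. Thus
\[K(t)=t+\tfrac{15}8t^2+O(t^3),\qquad\cK(t)=t+t^2+O(t^3).\]
By Theorem \ref{thm3}(c), the coefficient of $t^2$ in $\cK$ is optimal for this domain.
\end{example}

\begin{example}\label{ex2}
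Let $n=1$ and let $M$ be connected. Then $K=K_1$, and $tK(\rho)/K(t)$ is subharmonic with the same boundary values as $\Psi_t$. It is harmonic only if every curve $\Sigma_s$, $s\le t$, has constant curvature. In all other cases, Hopf's lemma gives $\cK(t)<K(t)=K_1(t)$. In particular, the inequality is strict for every smooth simply connected planar domain other than a disc, and every $0<t<\delta$.
\end{example}

\begin{example}\label{ex3}
Let $n\ge2$ and $\Omega=[-1,1]\times\mathbb T^n$, with
\[h=dy^2+b(y)^2dx_1^2+dx_2^2+\dots+dx_n^2.\]
Here $b$ is smooth and even, $b\ge b(1)=1$, and $b$ is not monotone on any interval $[1-t,1]$. Then $\kappa=\max(0,-\partial_\rho b/b)$, and $K_1(\rho)$ is a $C^2$ solution of $\cL\Psi=0$. Comparison with $\Psi_j^\pm$ gives $\cK(t)=K_1(t)>t$ for $0<t\le t_0$.

Decompose a harmonic function into modes $U(y)e^{i\xi\cdot x}$ with $U$ even or odd. On $\Sigma_s$, such a mode is an eigenfunction of the Dirichlet-to-Neumann operator of $\Omega_s$. The principal symbol of this operator is the length of $\xi$ on $\Sigma_s$ \cite[Lemma 1]{WZ}. So the eigenvalue is at most $|\xi|+C$, and it equals $|\xi|+O(1)$ for $s=0$. Each mode thus satisfies \eqref{main} with $a=t$ and a uniform constant. By the last paragraph of Section 2, $t$ is admissible. So Theorem \ref{thm3}(b) does not hold for all metrics.
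\end{example}

\end{document}
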